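\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\X}{\mathsf{X}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A Short Proof of the Trace-class Property of Data Augmentation for
  Bayesian Multivariate Linear Regression with Non-Gaussian Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  When the errors in a multivariate linear regression are a scale mixture of
  normals and the prior is the usual improper one, the posterior can be sampled
  by data augmentation. Qin and Hobert showed that the resulting Markov operator
  is trace-class under any one of three conditions on the mixing density. Their
  proof uses three lemmas and a separate argument for each condition. This paper
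  proves the full theorem with a single lemma, which is obtained by
  differentiating one product. The lemma bounds a surrogate for the mixing
  density at a point by its integral over an interval to the \emph{right} of
  that point. Such a bound survives multiplication by any function that is
  non-decreasing up to a constant factor, so it passes from the surrogate to the
  mixing density in one line. The proof also shows that several of the original
  hypotheses can be dropped.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We study the regression model
\[
  Y = X\beta + \varepsilon\,\Sigma^{\frac12} \;,
\]
in which the response $Y$ is $n\times d$ and the design $X$ is $n\times p$. The
parameter $\theta=(\beta,\Sigma)$ ranges over
$\X=\R^{p\times d}\times\mathcal{S}_d$, with $\mathcal{S}_d$ the cone of positive
definite $d\times d$ matrices. The rows of $\varepsilon$ are independent, and each
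is generated by drawing $u$ from a \emph{mixing density} $h$ on $\R_+=(0,\infty)$
and then drawing from $\mathrm{N}_d(0,u^{-1}I)$. The prior density is
proportional to $|\Sigma|^{-a}$. Write $y$ for the observed response, and
$y_i^T$ and $x_i^T$ for the rows of $y$ and $X$. We adopt the standing
assumptions of \citet{QH} (hereafter Q\&H), under which the posterior is proper:
\begin{enumerate}
\item[($S1$)] the matrix $(X:y)$ has rank $p+d$;
\item[($S2$)] $n>p+2d-2a$;
\item[($S3$)] $\int_0^\infty u^{\frac d2}\,h(u)\,du<\infty$;
\item[($S4$)] $\int_0^\infty u^{-\frac{n-p+2a-2d-1}{2}}\,h(u)\,du<\infty$.
\end{enumerate}

The data augmentation (DA) algorithm of \citet{Liu} treats the $n$ mixing
variables as latent data $z\in\R_+^n$. Suppressing $y$ from the notation, put
\[
  w(u)=u^{\frac d2}h(u) \;, \qquad
  r_i=(y_i-\beta^Tx_i)^T\Sigma^{-1}(y_i-\beta^Tx_i) \;, \qquad
  q(\theta,z)=|\Sigma|^{-\frac{n+2a}{2}}\,e^{-\frac12\sum_{i=1}^n r_iz_i} \;.
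\]
The joint posterior density $\pi(\theta,z)$ is proportional to
$q(\theta,z)\prod_i w(z_i)$. If the chain is at $\theta$, it moves to $\theta'$
as follows.

\medskip\hrule\smallskip
\noindent One iteration of the DA algorithm:
\begin{enumerate}
\item Draw $z$ from $\pi(z|\theta)=\prod_{i=1}^n\psi(z_i;r_i)$, where
  \[
    \psi(u;s)=\frac{w(u)\,e^{-\frac{su}{2}}}{L(s)} \qquad\text{and}\qquad
    L(s)=\int_0^\infty w(v)\,e^{-\frac{sv}{2}}\,dv \;.
  \]
\item Draw $\theta'$ from $\pi(\theta'|z)=q(\theta',z)/c(z)$, where
  $c(z)=\int_\X q(\theta,z)\,d\theta$.
\end{enumerate}
\hrule\medskip

\noindent The second step is an inverse Wishart draw of $\Sigma$ followed by a
matrix normal draw of $\beta$, and $c(z)$ is finite by ($S1$) and ($S2$).

Let $L_0^2$ be the space of functions on $\X$ with posterior mean zero and finite
posterior variance. The DA Markov operator acts on $L_0^2$ by
\[
  (Kf)(\theta)=\int_{\R_+^n}\int_\X f(\theta')\,\pi(\theta'|z)\,\pi(z|\theta)\,
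  d\theta'\,dz \;.
\]
It is called \emph{trace-class} if it is compact and its eigenvalues are
summable. As for any DA algorithm, this is the case whenever
\begin{equation}
  \label{eq:trace}
  \mathcal{T}:=\int_{\R_+^n}\int_\X \pi(\theta|z)\,\pi(z|\theta)\,d\theta\,dz
  <\infty \;.
\end{equation}
This criterion is standard \citep{Buja,KH,QHK}, and the Appendix recalls why it
holds.

\citet{HJKQ} proved that the DA chain is geometrically ergodic when $h$ vanishes
quickly enough at the origin. The stronger trace-class property was obtained by
\citet{JH} in a special case with $d=1$, and by Q\&H for general $d$ and a wide
class of mixing densities. Some restriction on $h$ is needed, since
\citet{Hamura} has shown that $K$ is not trace-class for univariate Student's $t$
errors with $a=1$. The theorem of Q\&H is stated in Section~\ref{sec:main}. Its
most convenient consequence involves the functions
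$g_{\rho,\tau}(u)=\exp\{-\rho(\log u)^2+\tau\log u\}$.

\begin{corollary}[Q\&H]
  \label{cor:main}
  If $h/g_{\rho,\tau}$ is non-decreasing near the origin for some $\rho>0$ and
  $\tau\in\R$, then $K$ is trace-class.
\end{corollary}

In this paper we give a simpler proof of their theorem. The theorem compares $h$
with a smooth surrogate $g$. With $G(u)=u^{\frac d2}g(u)$ and $\zeta\in(1,2)$,
Q\&H bound $G(u)$ in terms of $\int_0^{\zeta u}G$ by L'H\^opital's rule. That
integral reaches to the left of $u$, where $h/g$ may be far smaller than it is at
$u$. They therefore transfer the bound from $g$ to $h$ twice: by a two-sided
comparison when $h/g$ has a positive limit, and by a change of variables, under
an extra monotonicity assumption on $G$, when $h/g$ is non-decreasing. Densities
that vanish near the origin receive a third estimate.

Our observation is that the same hypotheses bound $G(u)$ in terms of
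$\int_u^{\zeta u}G$. The proof is one differentiation with a multiplier of
Gr\"onwall type. This bound transfers to $h$ immediately in both cases, and the
vanishing case needs no estimate of its own. Two ingredients are taken from Q\&H:
the derivative that appears in their Lemma~3, and the closing step, in which $L$
is truncated and $\Sigma$ is rescaled (their Lemmas~1 and~2). Both are worked out
in full below, and no result of that paper is used in the proof. Our numbering of
their results, and our description of their argument, refer to the arXiv version.

Section~\ref{sec:main} contains the theorem and its proof.
Section~\ref{sec:ftp} derives Corollary~\ref{cor:main} and applies it to the
standard parametric families. The Appendix treats the criterion
\eqref{eq:trace}.

\section{Main Result}
\label{sec:main}

``Near the origin'' will mean on some interval $(0,\eta)$. Let $\mathcal{A}$
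consist of the non-negative functions on $\R_+$ that are positive and
differentiable near the origin, and let $\mathcal{K}$ consist of those
$\kappa\in\mathcal{A}$ for which $1/\kappa$ is integrable near the origin. Given
$\kappa\in\mathcal{K}$ and $\zeta\in(1,2)$, a function $g\in\mathcal{A}$ belongs
to $\mathcal{C}(\kappa,\zeta)$ if, with $G(u)=u^{\frac d2}g(u)$,
\begin{enumerate}
\item[($C1$)] $G$ is bounded near the origin;
\item[($C2$)] $\kappa(u)G(u)\to0$ as $u\to0$;
\item[($C3$)] both
  $\displaystyle\Big(\kappa'(u)+\frac d2\,\frac{\kappa(u)}{u}\Big)
  \frac{g(u)}{g(\zeta u)}$ and
  $\displaystyle\frac{\kappa(u)g'(u)}{g(\zeta u)}$ have finite limits as
  $u\to0$.
\end{enumerate}
The following is Theorem~2 of Q\&H.

\begin{theorem}[Q\&H]
  \label{thm:main}
  The operator $K$ is trace-class if the mixing density $h$ satisfies any one of
  the following conditions.
  \begin{enumerate}
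  \item $h$ is zero near the origin.
  \item For some $\kappa\in\mathcal{K}$, $\zeta\in(1,2)$ and
    $g\in\mathcal{C}(\kappa,\zeta)$, the ratio $h(u)/g(u)$ has a limit in $\R_+$
    as $u\to0$.
  \item For some $\kappa\in\mathcal{K}$, $\zeta\in(1,2)$ and
    $g\in\mathcal{C}(\kappa,\zeta)$, the functions $G$ and $h/g$ are
    non-decreasing near the origin.
  \end{enumerate}
\end{theorem}

\begin{remark}
  The proof below needs less than the theorem assumes. It never uses the
  monotonicity of $G$. From ($C3$) it takes only the one-sided bound
  \eqref{eq:deriv}, so the limits need not exist. About $h/g$ it needs only that
  $h(u)/g(u)\le C\,h(v)/g(v)$ for some constant $C$ and all small $u\le v$.
  Finally, ($C1$) serves only to make $G$ integrable near the origin, and this
  already follows from ($C2$), which gives $G\le1/\kappa$ there.
\end{remark}

The proof rests on one lemma.

\begin{lemma}
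  \label{lem:main}
  If $g\in\mathcal{C}(\kappa,\zeta)$, then there is a constant $M>0$ such that,
  near the origin,
  \begin{equation}
    \label{eq:right}
    G(u)\le\frac{2M}{\kappa(u)}\int_u^{\zeta u}G(v)\,dv \;.
  \end{equation}
\end{lemma}

\begin{proof}
  The two expressions in ($C3$) add up to
  $\zeta^{\frac d2}(\kappa G)'(u)/G(\zeta u)$. Hence, for some $M>0$,
  \begin{equation}
    \label{eq:deriv}
    (\kappa G)'(u)\le M\zeta\,G(\zeta u)
  \end{equation}
  near the origin. Put $B(u)=1-M\int_0^u dv/\kappa(v)$. Near the origin we have
  $\frac12\le B\le1$ and $B'\kappa=-M$, so
  \[
    (B\kappa G)'(u)=B(u)\,(\kappa G)'(u)-M\,G(u)
    \le M\big[\zeta\,G(\zeta u)-G(u)\big]
    =M\,\frac{d}{du}\int_u^{\zeta u}G(v)\,dv \;.
  \]
  Thus $M\int_u^{\zeta u}G-(B\kappa G)(u)$ is non-decreasing. It tends to $0$ as
  $u\to0$, by ($C1$) and ($C2$), so it is non-negative. Since $B\ge\frac12$, this
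  gives \eqref{eq:right}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $W(u)=\int_0^u w(v)\,dv$. We first find $\zeta\in(1,2)$ and an integrable
  function $\nu\ge0$ on $\R_+$ such that
  \begin{equation}
    \label{eq:nu}
    w(u)\le\nu(u)\,W(\zeta u) \qquad\text{for almost every } u>0 \;.
  \end{equation}
  It is enough to do this on an interval $(0,\eta)$ with $W(\zeta\eta)>0$,
  because $\nu=w/W(\zeta\eta)$ then works on $[\eta,\infty)$ and is integrable by
  ($S3$). If $W$ has a zero in $\R_+$, as it does under condition~1, let $\eta$
  be its largest zero, and take $\zeta=3/2$ and $\nu=0$ on $(0,\eta)$. Otherwise
  $W>0$ and condition~2 or~3 holds. In either case $t=h/g$ satisfies
  $t(u)\le2t(v)$ for all small $u\le v$. Multiplying \eqref{eq:right} by $t(u)$
  shows that, near the origin,
  \[
    w(u)\le\frac{2M}{\kappa(u)}\int_u^{\zeta u}t(u)\,G(v)\,dv
    \le\frac{4M}{\kappa(u)}\int_u^{\zeta u}w(v)\,dv
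    \le\frac{4M}{\kappa(u)}\,W(\zeta u) \;,
  \]
  so we may take $\nu=4M/\kappa$ there.

  Now we bound $\mathcal{T}$. Truncating the integral that defines $L$ at
  $\zeta u$ gives $L(s)\ge e^{-\zeta su/2}\,W(\zeta u)$. So, wherever
  \eqref{eq:nu} holds, $\psi(u;s)\le\nu(u)\,e^{(\zeta-1)su/2}$ for all $s\ge0$.
  With $\lambda=2-\zeta>0$, it follows that, for almost every $z$ and all
  $\theta$,
  \[
    q(\theta,z)\,\pi(z|\theta)\le q(\theta,\lambda z)\prod_{i=1}^n\nu(z_i) \;.
  \]
  The substitution $\Sigma=\lambda\tilde\Sigma$, whose Jacobian is
  $\lambda^{d(d+1)/2}$, shows that $c(\lambda z)=\lambda^{-N}c(z)$ with
  $N=d(n+2a-d-1)/2$. Therefore
  \[
    \mathcal{T}\le\int_{\R_+^n}\frac{c(\lambda z)}{c(z)}\prod_{i=1}^n\nu(z_i)\,dz
    =\lambda^{-N}\bigg(\int_0^\infty\nu(u)\,du\bigg)^n<\infty \;. \qedhere
  \]
\end{proof}

\section{Mixing densities that are faster than polynomial near the origin}
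\label{sec:ftp}

The proof of Theorem~\ref{thm:main} uses the class $\mathcal{C}(\kappa,\zeta)$
only through \eqref{eq:right}. For the surrogates $g_{\rho,\tau}$ this inequality
can be seen directly, so Corollary~\ref{cor:main} follows without checking the
limits in ($C3$).

\begin{proof}[Proof of Corollary~\ref{cor:main}]
  The function $G(u)=u^{\frac d2}g_{\rho,\tau}(u)$ is increasing near the origin.
  Also, $G(u)=b\,u^{\delta}\,G(5u/4)$, where $\delta=2\rho\log(5/4)>0$ and $b>0$
  is a constant. For small $u$, then,
  \[
    G(u)\le 4b\,u^{\delta-1}\int_{5u/4}^{3u/2}G(v)\,dv
    \le 4b\,u^{\delta-1}\int_{u}^{3u/2}G(v)\,dv \;.
  \]
  This is \eqref{eq:right} with $\zeta=3/2$, $M=2b$ and
  $\kappa(u)=u^{1-\delta}\in\mathcal{K}$, and the proof of
  Theorem~\ref{thm:main} applies.
\end{proof}

If $h\in\mathcal{A}$, the hypothesis of the corollary says that
$u\,h'(u)/h(u)\ge\tau-2\rho\log u$ near the origin. A log-normal density
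satisfies this with equality for suitable $(\rho,\tau)$. For inverted gamma,
generalized inverse Gaussian and Fr\'echet densities, the left side tends to
$+\infty$ like a negative power of $u$. Subject to ($S1$)--($S4$), we thus
recover the four families treated by Q\&H.

\bigskip
\noindent{\LARGE\bf Appendix}
\appendix

\section{The trace of a DA operator}

Let $\pi(\theta)$ and $\pi(z)$ be the marginals of $\pi(\theta,z)$, each
restricted to the set where it is positive. The conditional expectation
$(Pf)(z)=\int_\X f(\theta)\,\pi(\theta|z)\,d\theta$ maps
$L^2(\pi(\theta)\,d\theta)$ into $L^2(\pi(z)\,dz)$. Its adjoint is conditional
expectation given $\theta$, so $K$ is the restriction of $P^*P$ to the invariant
subspace $L_0^2$. With respect to these two measures, $P$ is the integral
operator with kernel $R(\theta,z)=\pi(\theta,z)/[\pi(\theta)\pi(z)]$, and
\[
  \iint R(\theta,z)^2\,\pi(\theta)\,\pi(z)\,d\theta\,dz=\mathcal{T} \;.
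\]
An integral operator with a square-integrable kernel is Hilbert--Schmidt, and a
product of two Hilbert--Schmidt operators is trace-class
\citep[see, e.g.,][]{Conway}. Hence \eqref{eq:trace} implies that $P^*P$, and
with it $K$, is trace-class.

\end{document}
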